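# Tight Bounds for Partition-Constrained Subspace Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study partition-constrained $\ell_p$-subspace approximation. The input consists of $n$ points and several subspaces of $\mathbb R^d$. We must pick a prescribed number of vectors from each subspace, $k$ in total, so as to minimize the sum of the $p$th powers of the distances from the points to their span. For inputs of length $N$, Bhaskara, Mahabadi, Pittu, Vakilian and Woodruff gave a $(1+\varepsilon)$-approximation for $p=2$ in time $N^{O(k^2/\varepsilon)}$, assuming a near-optimal solution of small bit length. For other $p$ they gave an additive approximation whose running time depends on a condition number.

We show that the right exponent of $N$ is $\Theta(k^2)$ for every fixed $1\le p<\infty$. We give a $(1+\varepsilon)$-approximation in time $2^{\mathrm{poly}(k/\varepsilon)}N^{O(k^2)}$, with no assumption on conditioning or on the bit length of a solution. For $p=2$ the time is $N^{O(k^2)}\,\mathrm{polylog}(1/\varepsilon)$. Under the Exponential Time Hypothesis, time $f(k)N^{o(k^2)}$ does not suffice even to remove one percent of the trivial cost on instances with a solution of cost zero. We also remove the additive error from the general coreset-guess-solve framework, and obtain a fixed-parameter approximation scheme for constrained subspace estimation.

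## 1 Introduction

A standard way to summarize high-dimensional data is to fit a low-dimensional subspace to it. Let $A\in\mathbb R^{d\times n}$ have columns $a_1,\dots,a_n$, and let $P_F$ be the orthogonal projector onto a subspace $F$. In *$\ell_p$-subspace approximation* we seek $F$ of dimension at most $k$ minimizing
$$\mathrm{cost}_p(F)=\|A-P_FA\|_{2,p}^p=\sum_{i=1}^n\|a_i-P_Fa_i\|^p .$$
The SVD solves the case $p=2$, and the other cases are NP-hard [DTV11, CW15]. In *constrained* subspace approximation, $F$ must also belong to a given family.

Bhaskara et al. [BMPVW25] introduced *partition constraints* to model fair representation. We are given subspaces $S_1,\dots,S_\ell$, called groups, and capacities $k_1+\dots+k_\ell=k$. A subspace is *feasible* if it has the form $F_1+\dots+F_\ell$ with $F_i\subseteq S_i$ and $\dim F_i\le k_i$. We call this problem *PC-$\ell_p$-subspace approximation*. We write $\mathrm{OPT}_p$ for the infimum of the cost, $N$ for the bit length of the input, and $s=\sum_ik_i\dim S_i$.

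Two algorithms for it appear in [BMPVW25, Theorems 4.6 and 4.7]. The first has additive error $O(\varepsilon p)\|A\|_{2,p}^p$ and runs in time $(\kappa/\varepsilon)^{\mathrm{poly}(k/\varepsilon)}\mathrm{poly}(N)$, where $\kappa$ is the condition number of an optimal basis. The second has relative error $\varepsilon$ and runs in time $s^{O(k^2/\varepsilon)}\mathrm{poly}(N)$. It requires $p=2$ and a near-optimal solution of polynomial bit length. This leaves open whether relative error is possible for all $p$, and whether either guarantee can be had in time $f(k,\varepsilon)\,\mathrm{poly}(N)$.

### 1.1 Our Contributions and Applications

We answer the first question positively. Under the Exponential Time Hypothesis (ETH) we answer the second negatively, with a matching exponent.

**Overview of Approach.** As in [BMPVW25], we replace $A$ by a coreset $B$ with $r$ columns and guess the coefficients $C$ in an approximation $B\approx UC$. We show that the coefficients along large singular directions are almost the same for every good solution. Only the remaining coefficients need guessing, and a coarse net for them gives relative error.

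Under partition constraints, the orthonormal basis $U$ differs from the chosen vectors by a $k\times k$ matrix $G$, which may be very badly conditioned. We keep its $k^2$ entries as unknowns. A minimax argument replaces the $\ell_p$ objective by finitely many least-squares problems, and their values are rational functions of $G$.

The lower bound shows that $\Omega(k^2)$ unknowns are needed. We construct $O(k)$ rank conditions, from values and derivatives of polynomials, that force any subspace capturing a constant fraction of $A$ to encode a solution of a constraint satisfaction problem with $\Omega(k^2)$ variables.

**Relation to Prior Work.** Guessing coefficients on a coreset, and substituting a closed-form regression solution into a polynomial system, both come from [BMPVW25]; see also [RSW16]. Our exact algorithm for $p=2$ applies the theorem of Grigoriev and Pasechnik on quadratic maps [GP05], which extends [Bar93]. Encoding constraints as a rank-one condition on a space of matrices is standard; see, for example, [GRT26]. Our use of differential operators and Wronskians borrows from work on subspace designs [GK16]. The four subspaces in Lemma 5.6 are a classical configuration [GePo72].

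**Applications.** Table 1 summarizes the results. To our knowledge, the bounds in its last column were the best available.

| Problem | This paper | [BMPVW25] |
|---|---|---|
| Any constraint, given a regression oracle | Relative error (Theorem 3.1) | Relative plus additive error |
| Constrained subspace estimation | $1+\varepsilon$ in $(k/\varepsilon)^{O(k^2/\varepsilon)}\mathrm{poly}(n,d)$ (Theorem 4.1) | $1+\varepsilon$ in $(nd\gamma/\varepsilon)^{O(k^3/\varepsilon)}$, for integer entries bounded by $\gamma$ |
| Partition constraints, $p=2$ | Exact decision; $1+\varepsilon$ in $s^{O(k^2)}\mathrm{poly}(N,\log\frac1\varepsilon)$ (Theorem 4.3) | $1+\varepsilon$ in $s^{O(k^2/\varepsilon)}\mathrm{poly}(N)$, with a bit-length assumption |
| Partition constraints, $p\ne2$ | $1+\varepsilon$ in $2^{\mathrm{poly}(k/\varepsilon)}s^{O(k^2)}\mathrm{poly}(N)$ (Theorem 4.4) | Additive error, time depends on $\kappa$ |
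| Lower bound, every $p$ | $N^{\Omega(k^2)}$ for relative or additive error (Corollary 5.2) | No bound on the exponent of $N$ |

*Table 1: Summary of results.*

For relative error, the lower bound already holds with six groups. We do not settle the case of fewer groups or of $p=\infty$, and we do not claim that the factor $2^{\mathrm{poly}(k/\varepsilon)}$ is optimal.

## 2 Preliminaries

Throughout, $p\in[1,\infty)$ is fixed. In the algorithms, $0<\varepsilon<1/2$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $[X;Y]$ for $X$ stacked on $Y$, and $\sigma_i(X)$ for the $i$th largest singular value, taken to be zero beyond the rank. If $X$ has $r$ columns, then
$$r^{-1/2}\|X\|_F\le\|X\|_{2,p}\le r^{1/2}\|X\|_F. \tag{1}$$

Theorems 3.1 and 4.1 treat the SVD as an exact primitive. The results on partition constraints are in the bit model, with $A$ and bases of the groups given as rational matrices. There we use two standard facts about a rational matrix of length $N$. Its nonzero singular values are at least $2^{-\mathrm{poly}(N)}$, and its SVD can be approximated to $L$ bits in time $\mathrm{poly}(N,L)$.

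**Theorem 2.1 (Coresets).** In polynomial time one can compute $B\in\mathbb R^{d\times r}$ such that, for some $c\ge0$ and all $F$ of dimension at most $k$,
$$\mathrm{cost}_p(F)\le\|B-P_FB\|_{2,p}^p+c\le(1+\varepsilon)\,\mathrm{cost}_p(F). \tag{2}$$

1. For $p=2$, one can take $r=k+\lceil k/\varepsilon\rceil$ [CEMMP15].
2. For $p\neq2$, one can take $c=0$ and $r=\widetilde O(k^{\max\{1,p/2\}}\varepsilon^{-2})$, with success probability $2/3$ [LMW26, Theorems 1.1 and 1.2].

In the second case $B$ consists of rescaled columns of $A$, and we round the scaling factors to make it rational. The earlier coresets of [WY25] would also suffice, with a larger power of $1/\varepsilon$. We assume $r>k$, adding zero columns if necessary.

**Theorem 2.2 (Polynomial systems; [BPR06, Chapters 13 and 14]).** Consider $m$ strict inequalities $f_i>0$ in $v$ real variables. Suppose the $f_i$ have degree at most $D$, where $D\ge2$, and $H$-bit integer coefficients.

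1. In time $(mD)^{O(v)}\mathrm{poly}(H)$ one can find a rational solution or report that there is no solution.
2. The projection of the solution set onto a coordinate is a finite union of intervals. Their finite endpoints are roots of nonzero integer polynomials with coefficients of $(mD)^{O(v)}H$ bits.

In part 1, the cited algorithm returns an algebraic point. By the usual root bounds, rounding it to $(mD)^{O(v)}H$ bits preserves the strict inequalities.

**Theorem 2.3 (Quadratic maps; [GP05]).** Let the components of $Q:\mathbb R^v\to\mathbb R^h$ be polynomials of degree at most two, and let $f$ be a polynomial of degree $D$ in $h$ variables. Suppose all coefficients are $H$-bit integers. In time $(Dv)^{O(h)}\mathrm{poly}(H)$ one can find a real algebraic solution of $f(Q(x))=0$ or report that there is no real solution.

**Remark on a Zero Optimum.** The infimum need not be attained. Take $S_1=\mathrm{span}(e_1,e_2)$ and $S_2=\mathrm{span}(e_1,e_3)$ with unit capacities, and the points $e_1$ and $e_2+e_3$. The vectors $e_1+\delta e_2$ and $e_1-\delta e_3$ give cost tending to zero with $\delta$, but no feasible subspace has cost zero. Such an instance has no multiplicative approximation at all.

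By (1), whether the optimum is zero does not depend on $p$. Theorem 4.3 detects this case and returns a solution of cost zero if one exists. If none exists, it returns a solution below any prescribed positive cost.

## 3 Framework for Constrained Subspace Approximation

Let $\mathcal S$ be any family of rank-$k$ orthogonal projectors. Given $B$ and $C\in\mathbb R^{k\times r}$, a *regression oracle* minimizes $\|B-UC\|_{2,p}$ over all $U\in\mathbb R^{d\times k}$ with $UU^T\in\mathcal S$. This is the oracle of [BMPVW25, Lemma 3.1]. The guarantee there has an additive term proportional to $\|A\|_{2,p}^p$, which the next theorem removes.

**Theorem 3.1.** Let $B$ satisfy (2). With one SVD and $(pr/\varepsilon)^{O(kr)}$ oracle calls, one can find a member of $\mathcal S$ whose cost is at most $(1+\varepsilon)^2$ times the optimum.

The proof uses a list of guesses that depends neither on $\mathcal S$ nor on the optimal value.

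**Lemma 3.2.** Let $0<\eta\le1$. From the SVD of $B$ one can construct a list $\mathcal C$ of $(r/\eta)^{O(kr)}$ matrices in $\mathbb R^{k\times r}$ with the following property. Every $k$-dimensional subspace $F$ has an orthonormal basis $U$ such that, for some $C\in\mathcal C$,
$$\|P_FB-UC\|_F\le\eta\,\|B-P_FB\|_F .$$

*Proof.* Put $\theta=\eta/4$, $M=\lceil r/\theta^2\rceil$ and $\sigma_i=\sigma_i(B)$. Let $Q_j$ hold the first $j$ left singular vectors of $B$. The list consists of the matrices
$$[\,Q_j^TB\,;\ \sigma_{j+1}\Gamma\,],\qquad 0\le j\le k,$$
where $\Gamma$ is any $(k-j)\times r$ matrix with entries in $[-1,1]\cap\frac1M\mathbb Z$.

Fix $F$, and put $P=P_F$ and $\tau=\|(I-P)B\|_F$. Let $j$ be the number of singular values exceeding $\tau/\theta$. Since $\sigma_{k+1}\le\tau$, we have $j\le k$. Write $Q=Q_j$, $Q^TB=\Sigma Z^T$ and $BZ=Q\Sigma$, where $\Sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_j)$ and $Z$ has orthonormal columns. The matrix $E=(I-P)Q$ satisfies
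$$\|E\Sigma\|_F=\|(I-P)BZ\|_F\le\tau,\qquad\text{and hence}\qquad\|E\|\le\theta .$$

Let $T=(Q^TPQ)^{1/2}=(I-E^TE)^{1/2}$, so that $\|T^{-1}\|\le3/2$. The columns of $U_1=PQT^{-1}$ are orthonormal and lie in $F$. Using $I-T=(I+T)^{-1}E^TE$, we get
$$U_1^TB-Q^TB=T^{-1}\Big[(I+T)^{-1}E^T(E\Sigma)Z^T-E^T(I-P)B\Big].$$
Each term in brackets has Frobenius norm at most $\theta\tau$. Therefore $\|U_1^TB-Q^TB\|_F\le3\theta\tau$.

Complete $U_1$ to an orthonormal basis $U=[U_1,U_2]$ of $F$. Then $U_2^TQ=U_2^TPQ=U_2^TU_1T=0$. Hence $U_2^TB=U_2^T(I-QQ^T)B$ has entries of magnitude at most $\sigma_{j+1}\le\tau/\theta$. Rounding these entries gives a $\Gamma$ with
$$\|U_2^TB-\sigma_{j+1}\Gamma\|_F\le r\sigma_{j+1}/M\le\theta\tau .$$
For the resulting $C$ we have $\|PB-UC\|_F=\|U^TB-C\|_F\le4\theta\tau=\eta\tau$. ∎

*Proof of Theorem 3.1.* Take $\eta=\varepsilon/(2pr)$ and call the oracle on every $C\in\mathcal C$. Let $\widehat U,\widehat C$ be the best pair, and return $\widehat P=\widehat U\widehat U^T$. For every $P\in\mathcal S$, Lemma 3.2 and (1) give
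$$\|B-\widehat PB\|_{2,p}\le\|B-\widehat U\widehat C\|_{2,p}\le(1+r\eta)\|B-PB\|_{2,p}.$$
Since $(1+r\eta)^p\le1+\varepsilon$ and $c\ge0$, the claim follows from (2). ∎

We also need a rational version of the list.

**Corollary 3.3.** Let $B$ be rational and $0<\eta\le1$. One can compute $(r/\eta)^{O(kr)}$ rational $k\times r$ matrices, each in polynomial time, with the following property. For every $F$ of dimension at most $k$, there are a listed $C$ and a matrix $U$ with columns in $F$ such that
$$\|B-UC\|_{2,p}\le(1+\eta)\|B-P_FB\|_{2,p}.$$

*Proof.* If $\operatorname{rank}B\le k$, take one $C$ whose rows span the row space of $B$, and let $U=P_FBC^+$.

Otherwise $\|B-P_FB\|_F\ge\sigma_{k+1}(B)>0$ for every $F$. Take the lists of Lemma 3.2 for all dimensions up to $k$, with accuracy $\eta/(2r)$, and pad their members with zero rows. Round each member to within Frobenius distance $\eta\sigma_{k+1}(B)/(2r)$, which takes polynomially many bits. Then apply (1). ∎

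## 4 Applications

### 4.1 Constrained Subspace Estimation

In this problem [SVK+17] we are given a subspace $W$ and an integer $k_0\le\min\{k,\dim W\}$. We minimize $\mathrm{cost}_2(F)$ over $k$-dimensional subspaces with $\dim(F\cap W)\ge k_0$.

**Theorem 4.1.** Constrained subspace estimation has a $(1+\varepsilon)$-approximation algorithm running in time $(k/\varepsilon)^{O(k^2/\varepsilon)}\mathrm{poly}(n,d)$.

*Proof.* Let $\Pi=I-P_W$. The columns of a matrix $X$ lie in a feasible subspace if and only if $\operatorname{rank}X\le k$ and $\operatorname{rank}\Pi X\le k-k_0$. Necessity follows from $\dim\Pi F=k-\dim(F\cap W)$. For sufficiency, enlarge the column space by vectors of $W$ until it has dimension $k$ or contains $W$. In the latter case, extend it arbitrarily to dimension $k$.

Take $B$ from Theorem 2.1(1), and $\mathcal C$ from Lemma 3.2 with $\eta=\varepsilon$. For each $C\in\mathcal C$, let $R$ be the projector onto its row space. Minimize $\|B-X\|_F$ subject to $X=XR$ and $\operatorname{rank}\Pi X\le k-k_0$. By Pythagoras and the Eckart–Young theorem, a minimizer is
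$$X_C=(I-\Pi)BR+[\Pi BR]_{k-k_0},$$
where the brackets denote a truncated SVD. Return a feasible subspace containing the columns of the best $X_C$.

For an optimal $F$, the matrix $UC$ of Lemma 3.2 is admissible in one of these minimizations. It satisfies $\|B-UC\|_F^2\le(1+\varepsilon^2)\|B-P_FB\|_F^2$. Now apply (2) and rescale $\varepsilon$. ∎

### 4.2 Partition Constrained $\ell_p$-Subspace Approximation

We discard zero groups and repeat each remaining group according to its capacity. We then have $k$ groups of capacity one, with basis matrices $K_1,\dots,K_k$, and $s\ge k$. We may assume $s\ge2$. The feasible subspaces are the column spaces of
$$V(x)=[K_1x_1,\dots,K_kx_k],\qquad x=(x_1,\dots,x_k)\in\mathbb R^s .$$

Let $B$ and $C$ be rational matrices with columns $b_i\in\mathbb R^d$ and $c_i\in\mathbb R^k$. For rational weights $w_i\ge0$ and $G\in\mathbb R^{k\times k}$, define
$$\phi_w(G)=\min_x\Big\{\|x\|^2+\sum_iw_i\|b_i-V(x)Gc_i\|^2\Big\}.$$
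The term $\|x\|^2$ makes the normal equations invertible. It disappears when we take an infimum over $G$, because
$$V(x/\lambda)\,(\lambda G)=V(x)G\qquad\text{for all }\lambda>0. \tag{3}$$

**Lemma 4.2.** The condition $\phi_w(G)<\tau$ is equivalent to $f_w(G,\tau)>0$, where $f_w$ is an integer polynomial of degree $O(s)$. If the data have bit length $H$, then $f_w$ has coefficients of $\mathrm{poly}(H)$ bits and can be computed in time $s^{O(k^2)}\mathrm{poly}(H)$.

*Proof.* Write $V(x)Gc_i=M_ix$, where the entries of $M_i$ are linear in $G$. Put
$$D=I+\sum_iw_iM_i^TM_i,\qquad g=\sum_iw_iM_i^Tb_i,\qquad\beta=\sum_iw_i\|b_i\|^2 .$$
Then $\det D\ge1$ and $\phi_w(G)=\beta-g^TD^{-1}g$. Take $f_w=(\tau-\beta)\det D+g^T\mathrm{adj}(D)g$ and clear denominators. The determinant expansion bounds the coefficients, and interpolation computes them. ∎

#### 4.2.1 An Exact Algorithm for $p=2$

**Theorem 4.3.** The following hold for PC-$\ell_2$-subspace approximation. The algorithms are deterministic and return vectors with algebraic coordinates.

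1. Given a rational $\tau$ of $H$ bits, one can find a solution of cost at most $\tau$, or report that none exists, in time $s^{O(k^2)}\mathrm{poly}(N,H)$.
2. Either $\mathrm{OPT}_2=0$ or $\mathrm{OPT}_2\ge2^{-L}$, where $L=s^{O(k^2)}\mathrm{poly}(N)$.
3. In time $s^{O(k^2)}\mathrm{poly}(N,\log\frac1\varepsilon)$ one can decide whether $\mathrm{OPT}_2=0$ and, if it is positive, find a $(1+\varepsilon)$-approximation.

*Proof.* (1) Let $V=V(x)$, $Q_1=V^TV$ and $Q_2=V^TAA^TV$. For every $k\times k$ matrix $G$,
$$\|A-VGV^TA\|_F^2=\|A\|_F^2-2\operatorname{tr}(GQ_2)+\operatorname{tr}(G^TQ_1GQ_2).$$
The left side is at least the cost of the column space of $V$, with equality at $G=Q_1^+$. So a solution of cost at most $\tau$ exists exactly when the right side equals $\tau-y^2$ for some $x$, $G$ and $y\in\mathbb R$. This is an equation of degree four in the $3k^2+1$ components of the quadratic map $(x,G,y)\mapsto(Q_1,Q_2,G,y)$. Apply Theorem 2.3.

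(2) If $\operatorname{rank}A>k$, then $\mathrm{OPT}_2\ge\sigma_{k+1}(A)^2\ge2^{-\mathrm{poly}(N)}$. Otherwise take $B=A$, all weights equal to one, and a rational $C$ whose rows span the row space of $A$. If $F$ is the column space of $V(x)$, then $P_FA=V(x)GC$ for some $G$. By (3), $\mathrm{OPT}_2=\inf_G\phi_w(G)$. This is the left endpoint of $\{\tau:\exists G,\ f_w(G,\tau)>0\}$. Theorem 2.2(2) and Cauchy's root bound give the claim.

(3) Run part 1 with $\tau=2^{-L-1}$ to decide whether $\mathrm{OPT}_2=0$. If the optimum is positive, bisect on $\tau\in[0,\|A\|_F^2]$ to accuracy $\varepsilon2^{-L}$. ∎

#### 4.2.2 Multiplicative Approximation for General $p$

**Theorem 4.4.** Fix $p\in[1,\infty)\setminus\{2\}$. There is a randomized algorithm for PC-$\ell_p$-subspace approximation with running time
$$2^{\widetilde O(k^{2+\max\{1,p/2\}}/\varepsilon^2)}\cdot s^{O(k^2)}\cdot\mathrm{poly}(N).$$
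Whenever a solution of cost at most $(1+\varepsilon)\mathrm{OPT}_p$ exists, it returns one with probability at least $2/3$. This covers every instance except those whose infimum is zero and unattained.

**Algorithm Overview.** We guess $C$ from Corollary 3.3. We also guess the relative lengths of the $r$ residual vectors. After rescaling the columns by these lengths, it remains to minimize the largest residual. The next lemma does this with only $k^2$ unknowns.

**Lemma 4.5.** Let $B,C$ be rational with $r$ columns, let $0<\eta<1/2$, and suppose that
$$\mu:=\inf_{x,G}\max_i\|b_i-V(x)Gc_i\|^2\ge2^{-L}.$$
One can find rational $x,G$ of value at most $(1+3\eta)\mu$ in time $(r/\eta)^{O(k^2r)}s^{O(k^2)}\mathrm{poly}(H,L)$, where $H$ is the bit length of the data.

*Proof.* Let
$$\Psi(G)=\min_x\Big\{\|x\|^2+\max_i\|b_i-V(x)Gc_i\|^2\Big\}.$$
By (3), $\inf_G\Psi(G)=\mu$. For fixed $G$, the objective defining $\phi_w$ is convex and coercive in $x$ and affine in $w$. The minimax theorem therefore gives $\Psi(G)=\max_w\phi_w(G)$, where $w$ ranges over probability vectors.

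Put $M=\lceil r/\eta\rceil$. Let $\mathcal W$ be the set of nonnegative $w\in\frac1M\mathbb Z^r$ with $\sum_iw_i\le1+\eta$, and let $\Phi(G)=\max_{w\in\mathcal W}\phi_w(G)$. Then
$$\Psi(G)\le\Phi(G)\le(1+\eta)\Psi(G).$$
For the first inequality, round a maximizing probability vector upward and use that $\phi_w$ is nondecreasing in $w$. For the second, substitute the minimizer defining $\Psi(G)$.

By Lemma 4.2, the condition $\Phi(G)<\tau$ is a system of $(r/\eta)^{O(r)}$ strict inequalities of degree $O(s)$ in $k^2$ variables. Bisect on $\tau\in[0,2\|B\|_F^2+1]$ to accuracy $\eta2^{-L}$, using Theorem 2.2(1). This yields a rational $G$ with
$$\Psi(G)\le\Phi(G)\le(1+2\eta)\mu .$$

With $G$ fixed, $\Psi(G)$ is the value of a convex program whose minimizer has norm at most $\|B\|_F$. The ellipsoid method [GLS88] solves it to additive error $\eta2^{-L}$, in time polynomial in $H$, $L$, $\log(1/\eta)$ and the bit length of $G$. ∎

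*Proof of Theorem 4.4.* Theorem 4.3 handles a zero optimum, so assume $\mathrm{OPT}_p>0$. Let $\eta$ be a sufficiently small constant multiple of $\varepsilon/p$. Compute a coreset $B$ with accuracy $\eta$ from Theorem 2.1(2), and condition on its success. Compute the list of Corollary 3.3, and put $M=\lceil r/\eta\rceil$.

For every listed $C$ and every $\lambda\in\{1,\dots,M+1\}^r$, apply Lemma 4.5 to the columns $b_i/\lambda_i$ and $c_i/\lambda_i$. Each call gives a feasible subspace, the column space of $V(x)$. Evaluate their costs to relative accuracy $\eta$ and return the best.

We first check the hypothesis of the lemma. By (1) and (2), all $x,G$ satisfy
$$\max_i\frac{\|b_i-V(x)Gc_i\|}{\lambda_i}\ge\frac{\|B-V(x)GC\|_{2,p}}{\|\lambda\|_p}\ge\frac{\sqrt{\mathrm{OPT}_2/n}}{r(M+1)}.$$
By Theorem 4.3(2), we may therefore take $L=s^{O(k^2)}\mathrm{poly}(N)+O(\log(r/\eta))$. The total time is $(r/\eta)^{O(k^2r)}s^{O(k^2)}\mathrm{poly}(N)$, which is the stated bound.

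For correctness, choose a feasible $F$ of cost at most $(1+\eta)\mathrm{OPT}_p$, spanned by the columns of $V(x)$. Take $U,C$ from Corollary 3.3. Then $U=V(x)G$ for some $G$. The residual $X=B-UC$ has norm $R:=\|X\|_{2,p}$ with
$$0<R\le(1+O(\eta))\,\mathrm{OPT}_p^{1/p}.$$
Let $X_i$ be its columns, and consider the guess $\lambda_i=\lfloor M\|X_i\|/R\rfloor+1$. It satisfies
$$\|X_i\|/\lambda_i\le R/M,\qquad\|\lambda\|_p\le M+r\le(1+\eta)M .$$
For this guess, Lemma 4.5 returns a solution whose residual $X'$ satisfies $\|X_i'\|\le\sqrt{1+3\eta}\,\lambda_iR/M$ for all $i$. Hence $\|X'\|_{2,p}\le(1+O(\eta))R$. By (2), its cost on $A$ is at most $(1+O(\eta))^p\,\mathrm{OPT}_p$. The choice of $\eta$ completes the proof. ∎

## 5 Hardness of Subspace Approximation with Partition Constraints

We use ETH through one consequence [IPZ01]: for some $\sigma>0$, 3-colorability of $\nu$-vertex graphs cannot be decided in time $O(2^{\sigma\nu})$. Under randomized ETH, the results below also apply to randomized algorithms.

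**Theorem 5.1.** Assume ETH. There is an absolute constant $c_0>0$ such that the following hold for every sufficiently large fixed $k$.

1. Let $r=\lfloor k/13\rfloor$ and $2\le t\le r$, and consider instances in which $A$ has $r$ orthonormal columns. No $O(N^{c_0tk})$-time algorithm distinguishes instances with a solution of cost zero from those in which every feasible $F$ has $\|P_FA\|_F^2\le t-\frac12$.
2. On instances with six groups, no $O(N^{c_0k^2})$-time algorithm distinguishes instances with a solution of cost zero from those with $\mathrm{OPT}_2\ge\frac12$.

Both parts hold even if the $k$ vectors of the zero-cost solution are promised to have condition number $N^{O(1)}$.

**Corollary 5.2.** Assume ETH, and fix $1\le p<\infty$ and $0<\varepsilon<1$. There is $c>0$ such that, for every sufficiently large fixed $k$, no $O(N^{ck^2})$-time algorithm finds a solution of cost at most $\varepsilon\|A\|_{2,p}^p$, even when a solution of cost zero exists.

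*Proof.* Use part 1 with $t=\lfloor(1-\varepsilon)r/p\rfloor$. Here $\|A\|_{2,p}^p=r$, and
$$\mathrm{cost}_p(F)=\sum_i\big(1-\|P_Fa_i\|^2\big)^{p/2}\ge r-p\|P_FA\|_F^2 .$$
A solution of cost at most $\varepsilon r$ therefore has $\|P_FA\|_F^2\ge t$, which can be checked in polynomial time. ∎

Thus the exponent $k^2$ in Theorems 4.3 and 4.4 is optimal up to a constant factor. Moreover, the additive algorithm of [BMPVW25] cannot be improved to time $f(k,\varepsilon)\,\kappa^{o(k^2)}\mathrm{poly}(N)$.

### 5.1 Testers

The reduction uses a gadget that depends only on $k$ and $t$.

**Definition 5.3.** Let $2\le t\le r$ and $q\ge3$. An *$(r,t,q)$-tester* is a finite list of tests of two kinds. A *copy test* is an integer matrix $g_i\in\mathbb Z^{k_i\times r}$. A *product test* is a linear map $h_i:\mathbb R^q\to\mathbb R^{k_i\times r}$ with integer coefficients. For every $J\in\mathbb R^{r\times t}$ of rank $t$, we require the following.

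- **(T1)** If $Z\in\mathbb R^{r\times t}$ and $\operatorname{rank}[g_iJ;g_iZ]\le k_i$ for all copy tests, then $Z$ is a scalar multiple of $J$.
- **(T2)** If $x,y\in\mathbb R^q$ and $\operatorname{rank}[h_i(x)J;h_i(y)J]\le k_i$ for all product tests, then $x$ and $y$ are linearly dependent.

The *width* of the tester is $r+\sum_ik_i$.

The width will become $k$, and $q$ will determine the exponent of $N$. Let $\mathcal P_R$ be the space of real polynomials in $z$ of degree less than $R$.

**Lemma 5.4.** Let $\varphi,\psi:\mathbb R^t\to\mathcal P_R$ be linear maps with $\operatorname{rank}\varphi\ge2$. Suppose that for each $j\in[2R]$, both maps
$$u\mapsto\big((\varphi u)(j),(\psi u)(j)\big),\qquad u\mapsto\big((\varphi u)'(j),(\psi u)'(j)\big)$$
have rank at most one. Then $\psi$ is a scalar multiple of $\varphi$.

*Proof.* For all $u,v$, the polynomials
$$(\varphi u)(\psi v)-(\varphi v)(\psi u)\qquad\text{and}\qquad(\varphi u)'(\psi v)'-(\varphi v)'(\psi u)'$$
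have degree less than $2R$ and vanish at $2R$ points. So both are zero. The first identity gives a rational function $\lambda$ with $\psi v=\lambda\cdot\varphi v$ for all $v$. Substituting into the second gives
$$\lambda'\cdot\big((\varphi u)'(\varphi v)-(\varphi v)'(\varphi u)\big)=0 .$$
Choose $u,v$ with $\varphi u$ and $\varphi v$ independent. Their Wronskian is nonzero, so $\lambda'=0$. ∎

**Lemma 5.5.** For $r\ge3$ and $2\le t\le r$, there is an $(r,t,(t-1)r)$-tester of width $13r$.

*Proof.* Identify $\mathbb R^r$ with $\mathcal P_r$. All tests have $k_i=1$. The $4r$ copy tests are $f\mapsto f(j)$ and $f\mapsto f'(j)$ for $j\in[2r]$. Lemma 5.4 gives (T1).

Identify $x\in\mathbb R^{(t-1)r}$ with polynomials $x_0,\dots,x_{t-2}\in\mathcal P_r$, and define
$$D_xf=\sum_{a=0}^{t-2}x_a\,f^{(a)}\in\mathcal P_{2r}.$$
The $8r$ product tests are $f\mapsto(D_xf)(j)$ and $f\mapsto(D_xf)'(j)$ for $j\in[4r]$.

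If $x\ne0$, then $\dim\ker D_x\le t-2$. This follows from uniqueness for linear differential equations, on an interval where the leading coefficient has no zero. Hence $D_xJ$ has rank at least two. Under the hypothesis of (T2), Lemma 5.4 gives $D_{y-\lambda x}J=0$ for a scalar $\lambda$. The kernel bound then forces $y=\lambda x$. ∎

**Lemma 5.6.** For $b\ge3$ and $r=2b+1$, there is an $(r,r,\lfloor b^2/2\rfloor)$-tester of width $7b+4$ with five tests.

*Proof.* Identify $\mathbb R^r$ with $\mathcal P_b\oplus\mathcal P_{b+1}$. The four copy tests send $(f_1,f_2)$ to
$$f_1,\qquad f_2,\qquad f_2-f_1,\qquad f_2-zf_1 .$$
They are surjective onto spaces of dimensions $b,b+1,b+1,b+1$. So the hypothesis of (T1) says that $T=ZJ^{-1}$ preserves their four kernels.

The first two kernels give $T=T_1\oplus T_2$. The other two give $T_2f=T_1f$ and $T_2(zf)=zT_1f$ for $f\in\mathcal P_b$. Thus $T_2(z^j)=z^jT_2(1)$ for $j\le b$. The case $j=b$ forces $T_2(1)$ to be constant, so $T$ is scalar.

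We use one product test $h:\mathbb R^q\to\mathbb R^{b\times r}$, where $q=\lfloor b^2/2\rfloor$. For fixed independent $x,y$, the map $h\mapsto[h(x);h(y)]$ is a linear surjection onto $\mathbb R^{2b\times r}$. The matrices of rank at most $b$ have codimension $b(b+1)$ in that space, while the pairs $(x,y)$ have only $2q\le b^2$ parameters. The maps $h$ violating (T2) therefore form a semialgebraic set of positive codimension. This set lies in a proper algebraic subset, so some integer $h$ avoids it. ∎

### 5.2 The Reduction

Fix an $(r,t,q)$-tester. In this subsection, constants in $O(\cdot)$ may depend on the tester, but exponents are absolute.

We start from a binary constraint satisfaction problem (CSP) with variables $1,\dots,q-1$ over the alphabet $[m]$. For each pair $a<b$ it has a set $\mathcal R_{ab}$ of tuples $\rho=(a,b,\alpha,\beta)$. Such a tuple allows $a$ and $b$ to take the values $\alpha$ and $\beta$. We may assume these sets are nonempty. Let $\mathcal R$ be their union.

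Let $\mathcal Y$ be the linear space of tuples $y=(w,(y_{\rho,j})_{\rho\in\mathcal R,\,0\le j<q})$ of vectors in $\mathbb R^r$ satisfying
$$\begin{aligned}&\textstyle\sum_{\rho\in\mathcal R_{ab}}y_{\rho,0}=w&&\text{for all }a<b,\\&y_{\rho,a}=\alpha\,y_{\rho,0},\quad y_{\rho,b}=\beta\,y_{\rho,0}&&\text{for all }\rho=(a,b,\alpha,\beta)\in\mathcal R.\end{aligned} \tag{4}$$
Index the coordinates of $\mathbb R^q$ by $0,\dots,q-1$. For each test $i\ge1$, define a linear map on $\mathcal Y$ by
$$L_iy=\begin{cases}\big(g_iw,\ (g_iy_{\rho,j})_{\rho,j}\big)&\text{for a copy test},\\[2pt]\big(\sum_jh_i(e_j)\,y_{\rho,j}\big)_\rho&\text{for a product test}.\end{cases}$$
Let $S_i$ be the full coordinate space in which $L_i$ takes values. The instance is as follows.

- The ambient space is the orthogonal sum $\mathbb R^r\oplus S_1\oplus S_2\oplus\cdots$.
- The columns of $A$ are the standard basis vectors of the first summand.
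- Each $S_i$ is a group of capacity $k_i$.
- There is one more group, $S_0=\{(w,\Lambda L_1y,\Lambda L_2y,\dots):y\in\mathcal Y\}$, of capacity $r$.

Here $\Lambda=Km^4$, where $K$ is a sufficiently large integer depending only on the tester. The total capacity equals the width. The dimension is $O(m^2)$, and $S_0$ has a basis with integer entries of magnitude $O(m^5)$. So the instance has length $O(m^5)$ and can be built in time $m^{O(1)}$.

**Lemma 5.7 (Completeness).** If the CSP is satisfiable, there is a solution of cost zero with condition number $m^{O(1)}$.

*Proof.* Let $x=(1,x_1,\dots,x_{q-1})$ list a satisfying assignment. Put $\chi_\rho=1$ for the tuples $(a,b,x_a,x_b)$ and $\chi_\rho=0$ otherwise. For $w\in\mathbb R^r$, setting $y_{\rho,j}=\chi_\rho x_jw$ defines an element $y(w)\in\mathcal Y$.

The vector $L_iy(w)$ is a linear function of $g_iw$ or of $h_i(x)w$. As $w$ varies, it therefore stays in a $k_i$-dimensional subspace $F_i\subseteq S_i$. Choose orthonormal bases of the $F_i$ and collect them in a matrix $U$. From $S_0$ choose the $r$ vectors given by $y(e_1),\dots,y(e_r)$. Together the chosen vectors form the matrix
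$$[A,\,U]\begin{pmatrix}I&0\\X&I\end{pmatrix},\qquad\|X\|=O(\Lambda m).$$
Its column space contains the columns of $A$. The matrix $[A,U]$ has orthonormal columns, so the condition number is at most $(1+\|X\|)^2$. ∎

**Lemma 5.8 (Soundness).** If some feasible $F$ has $\|P_FA\|_F^2>t-\frac12$, then the CSP is satisfiable.

*Proof.* We first make the tester quantitative. By continuity and compactness, there is $\delta>0$, depending only on the tester, such that the following hold for every $J\in\mathbb R^{r\times t}$ with orthonormal columns.

- **(R1)** If $\|Z\|_F=1$ and $\operatorname{tr}(J^TZ)=0$, then $\sigma_{k_i+1}([g_iJ;g_iZ])\ge\delta$ for some copy test.
- **(R2)** If $u,v$ are orthonormal, then $\sigma_{k_i+1}([h_i(u)J;h_i(v)J])\ge\delta$ for some product test.

*Step 1: every test is nearly passed.* The $r$ singular values of $A^TP_F$ are at most one, so $\sigma_t(A^TP_F)^2>1/(2r)$. Let $J$ hold its first $t$ left singular vectors. Divide the corresponding right singular vectors by their singular values. This gives a matrix $Y$ with $t$ columns, all in $F$, such that
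$$A^TY=J,\qquad\|Y\|\le\sqrt{2r}.$$

Write $F=F_0+F_1+\cdots$ with $F_i\subseteq S_i$, and decompose each column of $Y$ accordingly. We obtain matrices $Z_{\rho,j}\in\mathbb R^{r\times t}$ such that $(J,(Z_{\rho,j}))$ satisfies (4) column by column. The block of $Y$ in $S_i$ is then
$$\Lambda L_i\big(J,(Z_{\rho,j})\big)+U_i,$$
where $L_i$ acts on each column and $U_i$ has its columns in $F_i$. In particular $\operatorname{rank}U_i\le k_i$.

For a matrix $X$ with $t$ columns, let $\|X\|_{(i)}$ be the operator norm of its restriction to $\ker U_i$. This kernel has codimension at most $k_i$, so the Courant–Fischer theorem gives
$$\sigma_{k_i+1}([X;X'])\le\|X\|_{(i)}+\|X'\|_{(i)}. \tag{5}$$
Put $\eta=\sqrt{2r}/\Lambda$, and take $K$ large enough that $\eta\le\delta/2$. The bound on $\|Y\|$ gives, for copy tests and product tests respectively,
$$\|g_iJ\|_{(i)},\ \|g_iZ_{\rho,j}\|_{(i)}\le\eta,\qquad\Big\|\sum_jh_i(e_j)Z_{\rho,j}\Big\|_{(i)}\le\eta . \tag{6}$$

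*Step 2: each $Z_{\rho,j}$ is close to a multiple of $J$.* Write $Z_{\rho,j}=x_{\rho,j}J+E_{\rho,j}$ with $\operatorname{tr}(J^TE_{\rho,j})=0$. If $E_{\rho,j}\ne0$, apply (R1) to $E_{\rho,j}/\|E_{\rho,j}\|_F$. Together with (5) and (6), this gives
$$\delta\le\eta+\frac{\eta(1+|x_{\rho,j}|)}{\|E_{\rho,j}\|_F}.$$
In all cases, therefore,
$$\|E_{\rho,j}\|_F\le\frac{2\eta}{\delta}\,(1+|x_{\rho,j}|). \tag{7}$$
The coefficient $x_{\rho,j}$ is a linear function of $Z_{\rho,j}$. So (4) yields the exact relations
$$\sum_{\rho\in\mathcal R_{ab}}x_{\rho,0}=1,\qquad x_{\rho,a}=\alpha\,x_{\rho,0},\qquad x_{\rho,b}=\beta\,x_{\rho,0}. \tag{8}$$

*Step 3: the selected coefficient vectors are nearly parallel.* By (8), each $\mathcal R_{ab}$ contains a tuple $\rho$ with $|x_{\rho,0}|\ge m^{-2}$. Select one for each pair. For a selected tuple put $x_\rho=(x_{\rho,j})_j$ and $u_\rho=x_\rho/\|x_\rho\|$.

By (6) and (7), every product test has $\|h_i(x_\rho)J\|_{(i)}=O(\eta)(1+\|x_\rho\|)$. Since $\|x_\rho\|\ge m^{-2}$,
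$$\|h_i(u_\rho)J\|_{(i)}=O(\eta m^2). \tag{9}$$
Let $u$ be one of the selected unit vectors. Write any other as $u_\rho=\lambda u+\xi v$, where $v$ is a unit vector orthogonal to $u$, $|\lambda|\le1$ and $0\le\xi\le1$. If $\xi>0$, then (9) gives $\|h_i(v)J\|_{(i)}=O(\eta m^2/\xi)$ for all product tests. Now (R2), (5) and (9) give $\delta=O(\eta m^2/\xi)$. Hence
$$\xi=O(\eta m^2)=O\big(1/(Km^2)\big).$$
Change the sign of $u_\rho$ if necessary so that $\lambda\ge0$. Then $\|u_\rho-u\|\le\sqrt2\,\xi$. For $K$ large enough, all selected tuples thus satisfy
$$\|u_\rho-u\|\le\gamma:=\frac1{10qm^2}.$$

*Step 4: decoding.* Suppose a selected tuple $\rho$ gives the value $\alpha$ to the variable $a$. By (8), $u_{\rho,a}=\alpha u_{\rho,0}$, and so
$$|u_a-\alpha u_0|\le2m\gamma .$$
Every variable occurs in a selected tuple. Therefore $1\le\|u\|_1\le qm|u_0|+2qm\gamma$, which gives $|u_0|\ge1/(2qm)$.

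If two selected tuples give the values $\alpha$ and $\alpha'$ to the same variable, then
$$|\alpha-\alpha'|\le\frac{4m\gamma}{|u_0|}\le8qm^2\gamma<1 .$$
So $\alpha=\alpha'$. The selected tuples agree with a single assignment, and this assignment satisfies every constraint. ∎

*Proof of Theorem 5.1.* For part 1, use the tester of Lemma 5.5, which has $q=\Omega(tk)$. For part 2, use Lemma 5.6 with $b=\lfloor(k-4)/7\rfloor$. This gives six groups and $q=\Omega(k^2)$. Here $t=r$, so $\|P_FA\|_F^2\le t-\frac12$ means $\mathrm{cost}_2(F)\ge\frac12$.

If the width is less than $k$, add that many new coordinate axes to $S_0$ and raise its capacity by the difference. Also add unused coordinates so that $N\ge m$. Neither change affects Lemmas 5.7 and 5.8. Since $k$ is fixed, the tester and $K$ can be built into the reduction.

Given a graph on $\nu$ vertices, split the vertices into $q-1$ parts of nearly equal size. Make each part a CSP variable whose values are its colorings, so that $m=3^{\lceil\nu/(q-1)\rceil}$. Allow a pair of values when it properly colors the union of the two parts.

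By Lemmas 5.7 and 5.8, a distinguishing algorithm with running time $O(N^\alpha)$, where $\alpha\ge1$, decides 3-colorability in time $m^{O(\alpha)}=2^{O(\alpha\nu/q)}$, up to a factor depending only on $k$ and $\alpha$. The constant in the exponent is absolute. ETH therefore forces $\alpha=\Omega(q)$. ∎
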